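# A short proof of the space lower bound for adversarially robust graph coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarti, Ghosh and Stoeckl proved that an adversarially robust streaming algorithm needs $\Omega(nL^2/K)$ bits to maintain a $K$-coloring of an $n$-vertex graph of maximum degree at most $L$. We prove this with a one-paragraph lemma on random matchings and one union bound over memory states. The proof uses no concentration inequality, communication game or external result. It also removes the hypothesis $L\ge 12\ln(4n)$.

## 1. Introduction

### The model

We use the model of [CGS22]. An algorithm with $C$ bits of space has a state in $\{0,1\}^C$ and free access to a random string $R$. Once $R$ is fixed, the initial state is fixed, each inserted edge updates the state deterministically, and each state determines an output coloring $[n]\to[K]$.

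An adversary inserts distinct edges on $[n]$, keeping all degrees at most $L$. It chooses each edge as a function of the colorings it has seen. The algorithm *succeeds* if every coloring it outputs is proper for the graph inserted so far.

### What was known

The main theorem of [CGS22] is the following (Theorem 1.1, made precise as Theorem 4.3 in the arXiv version).

> Let $L+1\le K\le n/2$ and $L\ge 12\ln(4n)$. An algorithm that succeeds with probability at least $1/4$ against every adversary has
> $$C\ \ge\ \frac{nL^2}{40K\ln 2}-3.$$

The theorem is presented in the monograph of Woodruff and Zhou [WZ26, §3.6], and is cited as the best known lower bound in [CCZ26]. It implies that $\widetilde O(n)$ space forces $\widetilde\Omega(L^2)$ colors, while $O(L^{5/2})$ colors are known to suffice [ACGS23]. Assadi, Chen and Sun [ACS22] proved much stronger color bounds for deterministic algorithms, but these do not hold for randomized robust ones.

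The only proof of the theorem that I know of is the original. It has three parts.

1. It bounds the maximum degree of a uniformly random graph with a given number of edges. This uses a monotone comparison with the binomial model, a theorem on the median of the binomial distribution, and the Chernoff bound.
2. It proves a communication lower bound for the direct sum of a "subset avoidance" game, by fixing the coins and estimating ratios of binomial coefficients.
3. It reduces that game to coloring. A public random permutation turns Alice's sets into random graphs on disjoint blocks of vertices. Bob then repeatedly inserts matchings of like-colored vertices.

In the September 2021 arXiv version, the last step of this proof has an arithmetic slip. The expression $\frac{n}{4K}\cdot\frac{L^2K^2/20}{2K^2\ln 2}$ obtained there equals $\frac{nL^2}{160K\ln 2}$. So the argument as written gives $160$ in place of $40$.

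### What is new

We give a shorter proof of a stronger statement.

**Theorem 1.** *Let $n,K,L$ be integers with $1\le L\le K$ and $n\ge 3K/2$. For every algorithm with $C$ bits of space there is an adversary against which*
$$\Pr[\text{success}]\ \le\ 2^C\exp\!\Big(-\frac{nL^2}{40K}\Big).$$

Success probability $1/4$ therefore requires $C\ge \frac{nL^2}{40K\ln 2}-2$. This gives the theorem of [CGS22] with its stated constant, and with no logarithmic lower bound on $L$.

We keep the outline of the attack in [CGS22]: insert a random graph on blocks, then insert monochromatic matchings. The simplification comes from taking the random graph to be a union of independent random matchings.

- Its degrees are bounded by construction. Part 1 disappears, along with the hypothesis on $L$ that it required.
- Its chance of missing a given set of pairs is a product over the matchings. One union bound then does the counting of part 2, with no game or protocol to set up.

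The only ingredient we need is Lemma 2 below. Section 2 is a complete proof with $72$ in place of $40$, which already improves on what the original calculation gives. To get $40$, replace Lemma 2 by Lemma 3 and change nothing else.

## 2. The proof

A *random pairing* of an $m$-element set is a uniformly random collection of $\lfloor m/2\rfloor$ disjoint pairs from it. We identify graphs with their edge sets.

**Lemma 2.** *Let $H$ be a graph with $m$ vertices and $h$ edges, and let $M$ be a random pairing of its vertices. Then, with $c=1/2$,*
$$\Pr[M\cap H=\varnothing]\ \le\ \exp\!\Big(-\frac{ch}{m+2}\Big).\tag{1}$$

*Proof.* Induct on $m$. The case $h=0$ is trivial. Otherwise put $\lambda=\frac1{2(m+2)}$, and let $v$ be a vertex of maximum degree $D$. It is paired with any given other vertex with probability at least $1/m$. So the probability that it is not paired with a neighbor is at most $1-D/m\le e^{-2\lambda D}$. Now reveal and delete $v$ and its partner, if it has one. At least $h-2D$ edges remain, and the rest of $M$ is a random pairing of the remaining vertices. By induction it misses $H$ with probability at most $e^{-\lambda(h-2D)}$. The product of the two bounds is $e^{-\lambda h}$. ∎

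We now deduce from (1) that some adversary holds the success probability to at most $2^C\exp\big(-\frac{c\,nL^2}{36K}\big)$.

### The attack

Partition $[n]$ into blocks whose sizes $m_i$ lie in $[3K/2,\,3K]$. To do so, start from $[n]$ and repeatedly split any part larger than $3K$ as evenly as possible. Put $a=\lfloor (L+1)/2\rfloor$ and $b=\lceil (L+1)/2\rceil$.

**Phase 1.** Draw $a$ random pairings of each block, all independently, and let $G$ be their union. Insert the edges of $G$ in lexicographic order.

**Phase 2.** Play $b$ rounds. In each round, read the current coloring and, by a fixed rule, pick $\lceil (m_i-K)/2\rceil$ disjoint monochromatic pairs in each block $i$. These exist because pairing off the vertices of a block within color classes leaves at most $K$ unpaired. Insert the picked pairs, except in the last round.

The adversary stops early if it sees an improper coloring, so it never inserts an edge twice. All degrees are at most $a+(b-1)=L$.

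### The union bound

Fix $R$. For each state $s\in\{0,1\}^C$, start the algorithm in state $s$ and play all $b$ rounds of Phase 2, without stopping early. Let $H_s$ be the set of pairs picked. Call $s$ *live* if no pair is picked twice. In that case $H_s$ has at least $b(m_i-K)/2$ pairs in block $i$. **These definitions do not involve $G$.**

Suppose the algorithm succeeds against the attack, and let $s$ be its state after Phase 1. Each pair picked in Phase 2 is monochromatic in a coloring that is proper on $G$ and on all pairs from earlier rounds. Hence $s$ is live and $G\cap H_s=\varnothing$.

Take a union bound over the live states, and apply (1) to each of the independent pairings that make up $G$:
$$
\Pr_G[\text{success}]\ \le\ \sum_{s\text{ live}}\Pr_G[G\cap H_s=\varnothing]
\ \le\ 2^C\exp\!\Big(-\frac c2\sum_i \frac{ab\,(m_i-K)}{m_i+2}\Big).\tag{2}
$$

Every block size $m$ satisfies
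$$
\frac{ab\,(m-K)}{m+2}\ \ge\ \frac{L^2}{4}\cdot\frac{m-K}{m}\ \ge\ \frac{L^2m}{18K}.
$$
The first inequality uses $4ab\ge L(L+2)$ and $\frac{L+2}{m+2}\ge\frac Lm$, the latter because $m\ge L$. The second is equivalent to $(2m-3K)(3K-m)\ge0$.

Since $\sum_i m_i=n$, the right side of (2) is at most $2^C\exp\big(-\frac{c\,nL^2}{36K}\big)$. This holds for every $R$. By averaging, some fixed $G$ gives the same bound on $\Pr_R[\text{success}]$, and fixing $G$ makes the adversary deterministic. ∎

With $c=1/2$, this proves Theorem 1 with $72$ in place of $40$.

## 3. The constant 40

Lemma 2 assumes the worst about the degree of the partner of $v$. Averaging over a random pair does better.

**Lemma 3.** *Inequality (1) holds with $c=9/10$.*

*Proof.* Induct on $m$, the cases $m\le1$ being trivial. For $m\ge2$ put $\lambda=c/m$ and $\alpha=1/(m-1)$, and write $d_u$ for the degree of $u$ in $H$.

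Generate $M$ by choosing a uniformly random ordered pair $(u,v)$ of distinct vertices, and then a random pairing of the other $m-2$ vertices. Let $I$ be the indicator of $uv\notin H$. When $I=1$, the other vertices span exactly $h-d_u-d_v$ edges. Therefore
$$
\begin{aligned}
\Pr[M\cap H=\varnothing]
&\le e^{-\lambda h}\,\mathbb E\big[I\,e^{\lambda d_u}e^{\lambda d_v}\big] &&\text{(induction)}\\
&\le e^{-\lambda h}\,\mathbb E\big[I\,e^{2\lambda d_u}\big] &&\text{($2xy\le x^2+y^2$ and symmetry)}\\
&= e^{-\lambda h}\,\mathbb E\big[(1-\alpha d_u)\,e^{2\lambda d_u}\big] &&\text{(averaging over $v$).}
\end{aligned}
$$

The function $(1-\alpha x)e^{2\lambda x}$ has second derivative $4\lambda(\lambda-\alpha-\alpha\lambda x)e^{2\lambda x}$. This is negative for $x\ge0$, since $\lambda<\alpha$. So for $x\ge 0$ the function is at most its tangent at $0$, namely $1+(2\lambda-\alpha)x$. Using $\mathbb E\,d_u=2h/m$ and $1+t\le e^t$, we get
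$$
\Pr[M\cap H=\varnothing]\ \le\ \exp\!\Big(-h\Big(\lambda-\frac{2(2\lambda-\alpha)}{m}\Big)\Big).
$$
Finally, for $c=9/10$,
$$
\lambda-\frac{2(2\lambda-\alpha)}{m}-\frac{c}{m+2}
\ =\ \frac{m^2-7m+36}{5m^2(m-1)(m+2)}\ >\ 0,
$$
because the numerator has negative discriminant. ∎

Taking $c=9/10$ in Section 2 gives $c/36=1/40$. This completes the proof of Theorem 1.

**Remark.** Theorem 1 gives $C=\Omega(nL^2/K)$, with no additive term, for every constant success probability $p>0$. An algorithm with $C=0$ never changes its coloring, so inserting one monochromatic pair defeats it. Hence $C\ge1$, and
$$\big(1+\log_2\tfrac1p\big)\,C\ \ge\ C+\log_2\tfrac1p\ \ge\ \frac{nL^2}{40K\ln2}.$$

## Credits

The blocks and the repeated insertion of monochromatic matchings are from [CGS22]. The principle that a few memory states cannot certify many non-edges of a random graph underlies both their subset avoidance bound and the compression lemma of [ACS22]. Unions of random matchings are a standard model of bounded-degree random graphs, and exposing a matching one pair at a time is a standard technique. Estimates similar to (1) can also be derived from the Kahn–Lovász bound on the number of perfect matchings (see [AF08]), which is not used here.

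## References

[ACGS23] S. Assadi, A. Chakrabarti, P. Ghosh, M. Stoeckl. *Coloring in graph streams via deterministic and adversarially robust algorithms.* PODS 2023. arXiv:2212.10641.

[ACS22] S. Assadi, A. Chen, G. Sun. *Deterministic graph coloring in the streaming model.* STOC 2022. arXiv:2109.14891.

[AF08] N. Alon, S. Friedland. *The maximum number of perfect matchings in graphs with a given degree sequence.* Electronic Journal of Combinatorics 15 (2008). arXiv:0803.2578.

[CCZ26] S. Chechik, H. Chen, T. Zhang. *Faster deterministic streaming vertex coloring.* arXiv:2605.07644, 2026.

[CGS22] A. Chakrabarti, P. Ghosh, M. Stoeckl. *Adversarially robust coloring for graph streams.* ITCS 2022. arXiv:2109.11130.

[WZ26] D. P. Woodruff, S. Zhou. *The adversarial robustness of sketching and streaming algorithms.* arXiv:2607.14432, 2026.
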